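\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\D}{\mathcal{D}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bL}{\mathbf{\Lambda}}

\title{Hawking radiation for a charged Proca field in $D$ dimensions: exact decoupling and rotating backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Black holes, Proca field, Hawking radiation, hidden symmetries}

\abstract{We show that the wave equation of a charged massive vector boson, with the magnetic moment of the $W$, separates on rotating black holes carrying a Coulomb field, in any dimension. On static black holes we decouple all of its polarisations, for every $D$. This diagonalises exactly the transmission matrix which Herdeiro, Sampaio and Wang computed numerically for a neutral field. On Kerr--Newman and rotating brane black holes we prove that, at generic real frequency, the separated modes are complete and carry independent fluxes. Each channel of the Hawking spectrum is then governed by a single radial equation. Finally, we derive the threshold laws of the neutral field on Schwarzschild black holes with $D\geq5$. For $D=5$ they are found in closed form, for all masses and partial waves. The non-zero limit inferred from the numerics does not exist there: the transmission factor tends to zero up to a critical mass, and oscillates log-periodically above it.}

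\begin{document}
\maketitle

\section{Introduction}

A Hawking spectrum \cite{Hawking} is a sum over independent channels, and for a massive vector field these are not easy to identify. Herdeiro, Sampaio and Wang \cite{HSW} found that two polarisations of a neutral Proca field obey coupled radial equations on the $D$-dimensional Schwarzschild black hole. They defined the transmission factors as eigenvalues of a matrix and computed them numerically. At zero momentum they reported a non-zero limit for $D=4,5$ and a vanishing one for $D\geq6$. Their starting point also covered the charged field which describes the $W$ boson. That case was later integrated on static backgrounds, again as a coupled system \cite{WSH,SHW}.

Much has since been learnt about the neutral field. Building on an ansatz of Lunin \cite{Lunin} and its covariant form \cite{KFK}, Frolov, Krtou\v{s}, Kubiz\v{n}\'ak and Santos (FKKS) separated it on Kerr--NUT--(A)dS spacetimes of any dimension \cite{FKKS}. Their method applies to a neutral field on Kerr--Newman \cite{Cayuso}. Its static limit decouples the system of \cite{HSW} for $D=4$ \cite{Percival} and $D=5$ \cite{Amado}, while recent work in general $D$ uses the coupled form \cite{Lopes}. In four dimensions, transmission factors have been computed from the decoupled equations for Schwarzschild \cite{Chen,Vispute} and Kerr \cite{Calza}; see also \cite{SW,Gunara} for connection formulae and threshold asymptotics. Dolan found all three polarisations on Kerr within the ansatz \cite{Dolan}. Whether it contains every mode was asked in \cite{Clouds}.

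In all these separation results the field carries no electric charge. We know of no corresponding result for the $W$ boson on a black hole, although its Coulomb problem in flat space is classical \cite{Corben}. The charged field is the subject of this paper, and we obtain four results.
\begin{enumerate}
\item The gauge covariant FKKS ansatz separates the $W$ equation on Kerr--NUT--(A)dS spacetimes with a Coulomb field, in every dimension.
\item On static black holes, for any $D$ and any metric function, all $D-1$ polarisations obey one master equation, and the scattering matrix is diagonal.
\item On Kerr--Newman and rotating brane black holes, every solution of generic real frequency is a sum of separated modes, whose fluxes add without interference. The neutral field on Kerr is a special case.
\item For the problem of \cite{HSW} we prove the threshold law for $D\geq6$. For $D=5$ we find it in closed form, which corrects the conclusion drawn from the numerics.
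\end{enumerate}
The ansatz and the strategy behind the first result are those of \cite{KFK,FKKS}; what we add is the electromagnetic coupling. The third result rests on a self-adjoint matrix operator on the sphere. Closely related angular operators, induced by hidden symmetries, were used by Dias and Santos for the massive spin-2 field on Kerr \cite{DiasSantos} (see also \cite{Gray}). Hintz \cite{Hintz} uses a self-adjoint angular operator to separate the gravito-electromagnetic perturbations of Kerr--Newman.

Section~\ref{sec:gen} contains the general separation. Sections~\ref{sec:static} and~\ref{sec:rot} construct complete sets of modes for static and rotating black holes, and Section~\ref{sec:hawk} computes their fluxes. The threshold laws are derived in Section~\ref{sec:res}, and Section~\ref{sec:con} lists what remains open. The component calculations for Section~\ref{sec:rot} are given in the Appendix.

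\section{The charged Proca equations in spacetimes with a principal tensor}\label{sec:gen}

We use the signature $(-+\dots+)$ and absorb the charge of the field into the background potential $A$. Thus $\D_a=\nabla_a-iA_a$, $F=dA$ and $W_{ab}=\D_aW_b-\D_bW_a$. With the Standard Model magnetic moment (gyromagnetic ratio $2$) and mass $M>0$, the Lagrangian and field equation are
\begin{gather}
\mathcal L=-\tfrac12\bar W_{ab}W^{ab}-M^2\bar W_aW^a-iF^{ab}\bar W_aW_b\ ,\label{lag}\\
\D^bW_{ba}-iF_{ab}W^b-M^2W_a=0\ .\label{eom}
\end{gather}
We assume $\nabla^aF_{ab}=0$. Since $\D^a\D^bW_{ba}=\frac i2F^{ab}W_{ab}$, the terms containing $F$ cancel in the divergence of \eqref{eom}. Commuting derivatives, we find that \eqref{eom} is equivalent to
\begin{equation}
\D\cdot W=0\ ,\qquad \mathcal HW_a\equiv\D^2W_a-R_{ab}W^b-2iF_{ab}W^b=M^2W_a\ .
\end{equation}

\subsection{Reduction to scalar equations}

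Let the background have a principal tensor, that is, a two-form $h$ with
\begin{equation}\label{cky}
\nabla_ch_{ab}=g_{ca}\xi_b-g_{cb}\xi_a\ ,
\end{equation}
where $\xi$ is a Killing vector. Suppose also that the matrices $R^a{}_b$ and $F^a{}_b$ commute with $h^a{}_b$. Write $(hW)_a=h_{ab}W^b$. For any charged scalar $Z$ and charged vector $W$,
\begin{align}
\mathcal H(\D Z)&=\D(\D^2Z)\ ,\label{id1}\\
\mathcal H(hW)&=h\mathcal HW+2\D(\xi\cdot W)-2\xi\,\D\cdot W\ .\label{id2}
\end{align}
The first identity follows from $\D^2\D_aZ=\D_a\D^2Z+(R_{ab}+2iF_{ab})\D^bZ$, and it relies on the value of the magnetic moment. The second follows from the Leibniz rule, \eqref{cky} and its consequence $\nabla^2h_{ab}=2\nabla_a\xi_b$.

We now make the ansatz
\begin{equation}\label{ansatz}
W+\beta hW=\D Z\ ,\qquad\beta=i/\sigma\ ,
\end{equation}
with $\sigma$ constant. Acting with $\mathcal H-M^2$ gives
\[
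(1+\beta h)(\mathcal H-M^2)W=\D\left(\D^2Z-2\beta\,\xi\cdot W-M^2Z\right)+2\beta\,\xi\,\D\cdot W\ .
\]
Hence, wherever $1+\beta h$ is invertible, $W$ solves \eqref{eom} provided that
\begin{equation}\label{two}
\D\cdot W=0\ ,\qquad\D^2Z-2\beta\,\xi\cdot W=M^2Z\ .
\end{equation}

\subsection{The background}

Let $D=2N+\varepsilon\geq4$, with $\varepsilon=0,1$. The canonical metric with a principal tensor is \cite{Review}
\begin{equation}\label{canon}
ds^2=\sum_{\mu=1}^N\left[\frac{U_\mu}{X_\mu}dx_\mu^2+\frac{X_\mu}{U_\mu}(\vartheta^\mu)^2\right]+\frac{\varepsilon c}{\alpha^{(N)}}(\vartheta^0)^2\ ,\qquad U_\mu=\prod_{\nu\neq\mu}(x_\nu^2-x_\mu^2)\ ,
\end{equation}
where $\vartheta^\mu=\sum_{k=0}^{N-1}\alpha_\mu^{(k)}d\psi_k$, $\vartheta^0=\sum_{k=0}^N\alpha^{(k)}d\psi_k$ and $c$ is a constant. Here $\alpha^{(k)}$ is the $k$-th elementary symmetric polynomial in the $x_\nu^2$, and $\alpha^{(k)}_\mu$ is the same polynomial with $x_\mu$ omitted. For arbitrary functions $X_\mu(x_\mu)$, the form $h=\sum x_\mu dx_\mu\wedge\vartheta^\mu$ obeys \eqref{cky} with $\xi=\partial_{\psi_0}$ and commutes with the Ricci tensor \cite{Review}. The Myers--Perry and Kerr--NUT--(A)dS black holes are special cases, with $x_N=ir$.

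The vectors $\mathcal V_\mu=\sum_{k=0}^{N-1+\varepsilon}(-x_\mu^2)^{N-1-k}\partial_{\psi_k}$ satisfy $\vartheta^\nu(\mathcal V_\mu)=U_\mu\delta_\mu^\nu$ and, for odd $D$, $\vartheta^0(\mathcal V_\mu)=0$. The ratio $\sqrt{|g|}/U_\mu$ depends on $x_\mu$ only through a factor $x_\mu^\varepsilon$. We shall also need
\begin{equation}\label{sums}
\sum_\mu\frac{(-x_\mu^2)^{N-1-k}}{U_\mu}=\delta_{k0}\quad(0\leq k<N)\ ,\qquad\sum_\mu\frac1{x_\mu^2U_\mu}=\frac1{\alpha^{(N)}}\ ,
\end{equation}
which imply $\xi=\sum_\mu U_\mu^{-1}(\mathcal V_\mu+\varepsilon x_\mu^{-2}\partial_{\psi_N})$.

For the electromagnetic field we take the Coulomb type potential (cf.\ \cite{Krtous})
\begin{equation}\label{pot}
A=\sum_\mu\frac{e_\mu x_\mu^{1-\varepsilon}}{U_\mu}\,\vartheta^\mu\ ,
\end{equation}
with constant $e_\mu$. Let us check our two assumptions. As $A(\mathcal V_\mu)$ depends on $x_\mu$ alone, $F=\sum\partial_\mu\Phi\,dx_\mu\wedge\vartheta^\mu$ with $\Phi=A(\xi)$. So $F$ commutes with $h$. The divergence of $[F,h]=0$, together with $dF=0$ and \eqref{cky}, gives
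\[
(\nabla^aF_{ac})h^c{}_b=-\nabla_b\Big[(D-3)\Phi+\sum_\mu x_\mu\partial_\mu\Phi\Big]\ .
\]
This vanishes because $\Phi$ is homogeneous of degree $3-D$. For odd $D$ there remains the component along the kernel of $h$,
\[
\vartheta^0_c\nabla_aF^{ac}=-\tfrac12F^{ac}(d\vartheta^0)_{ac}=2\sum_\mu x_\mu^{-1}\partial_\mu\Phi\ .
\]
It vanishes too, since for odd $D$ the function $\Phi$ depends only on the differences $x_\mu^2-x_\nu^2$.

\subsection{Separation of variables}\label{sec:sep}

Set $Z=e^{i\sum L_k\psi_k}\prod_\mu R_\mu(x_\mu)$, with $L_0=-\omega$. The gauge covariant derivative along $\mathcal V_\mu$ acts as $iK_\mu$, where
\[
K_\mu=\sum_kL_k(-x_\mu^2)^{N-1-k}-e_\mu x_\mu^{1-\varepsilon}\ .
\]
We drop the label $\mu$ on the right hand sides below and write $q=1+\beta^2x^2$. Equation \eqref{ansatz} is block diagonal, and its solution is
\[
W(\partial_\mu)=\frac1q\Big(\partial-\frac{i\beta xK}X\Big)Z\ ,\qquad W(\mathcal V_\mu)=\frac1q\,(iK+\beta xX\partial)Z\ ,
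\]
with $W(\partial_{\psi_N})=iL_NZ$ for odd $D$. Substitution gives
\begin{equation}
\D\cdot W=\sum_\mu\frac{\mathcal O_\mu Z}{U_\mu}\ ,\qquad\D^2Z-2\beta\,\xi\cdot W=\sum_\mu\frac{(q_\mu\mathcal O_\mu+\mathcal P_\mu)Z}{U_\mu}\ ,
\end{equation}
where
\begin{align}
\mathcal O_\mu&=\frac1{x^\varepsilon}\partial\,\frac{x^\varepsilon X}q\,\partial-\frac{K^2}{qX}-\frac{i\beta}{x^\varepsilon}\Big(\frac{x^{1+\varepsilon}K}q\Big)'-\frac{\varepsilon L_N^2}{cx^2}\ ,\\
\mathcal P_\mu&=i\beta\left[xK'-(1-\varepsilon)K\right]+\varepsilon\Big(\frac{\beta^2L_N^2}c-\frac{2i\beta L_N}{x^2}\Big)\ .
\end{align}
The charges drop out of $\mathcal P_\mu$, because $x\partial-(1-\varepsilon)$ annihilates $x^{1-\varepsilon}$. The terms in $x^{-2}$ cancel as well. Thus $\mathcal P_\mu$ is the same polynomial in $x_\mu^2$ for every $\mu$, with leading term $i\beta(D-3)L_0(-x_\mu^2)^{N-1}$.

Now impose the ordinary differential equations
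\begin{equation}\label{sep}
\mathcal O_\mu R_\mu=\sum_{k=0}^{N-2}C_k(-x_\mu^2)^{N-2-k}R_\mu\ ,\qquad C_0=M^2\sigma^2-(D-3)\omega\sigma\ .
\end{equation}
By \eqref{sums}, the first condition in \eqref{two} holds. The second reduces to $-\beta^2C_0+i\beta(D-3)L_0=M^2$, which is our choice of $C_0$. We conclude that \emph{on the background \eqref{canon}, \eqref{pot}, every solution of \eqref{sep} gives a solution of the charged Proca equation through \eqref{ansatz}}. There are $D-1$ free constants: $\sigma$, the $L_k$ and $C_1,\dots,C_{N-2}$.

This does not yet show that all modes have been found, which is what a Hawking spectrum requires. The next two Sections address that question.

\section{Charged Proca field in a spherically symmetric black hole}\label{sec:static}

Let $n=D-2$, let $ds_n^2$ be the metric of the unit $n$-sphere, and take
\begin{equation}
ds^2=-Vdt^2+\frac{dr^2}V+r^2ds_n^2\ ,\qquad A=-\frac e{r^{n-1}}dt\ ,\qquad\Omega\equiv\omega-\frac e{r^{n-1}}\ .
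\end{equation}
The function $V(r)$ is arbitrary and $\omega\neq0$ is real. As in \cite{HSW}, we expand the field in scalar and transverse vector harmonics.

\subsection{Modes with $\kappa_0\neq0$}

For a scalar harmonic $\mathcal Y$ with eigenvalue $\lambda\equiv\kappa_0^2=\ell(\ell+n-1)$, the general field is
\[
W=e^{-i\omega t}\left[(-iu\,dt+b\,dr)\mathcal Y+R\,d\mathcal Y\right]\ .
\]
Define
\begin{equation}\label{PQ}
P=r^n(u'-\Omega b)\ ,\qquad Q=r^{n-2}V(R'-b)\ .
\end{equation}
The components of \eqref{eom} are
\begin{align}
M^2r^nVb&=\lambda Q-\Omega P+(n-1)eu\ ,\label{s1}\\
VP'&=\lambda r^{n-2}(u-\Omega R)+M^2r^nu+(n-1)eVb\ ,\label{s2}\\
VQ'&=r^{n-2}\left[\Omega(u-\Omega R)+M^2VR\right]\ .\label{s3}
\end{align}
Equation \eqref{s1} fixes $b$, leaving a first order system for $(u,R,P,Q)$. For $e=0$, the coupled fields of \cite{HSW} are $\psi=-i(u-\omega R)$ and $\chi=-Q/r^{n-2}$.

Let $\sigma$ be either root of $M^2\sigma^2-(n-1)\omega\sigma=\lambda$,
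\begin{equation}\label{roots}
\sigma_\pm=\frac{(n-1)\omega\pm\sqrt{(n-1)^2\omega^2+4\lambda M^2}}{2M^2}\ ,
\end{equation}
and look for solutions with
\begin{equation}\label{plane}
Q=\frac{r^{n-1}u}\sigma\ ,\qquad P=r^{n-1}\left[M^2\sigma R-(n-1)u\right]\ .
\end{equation}
In \eqref{s1} the coefficient of $u$ becomes $r^{n-1}[\lambda/\sigma+(n-1)\omega]=r^{n-1}M^2\sigma$. Equations \eqref{s1} and \eqref{PQ} then read
\begin{equation}\label{first}
Vb=\frac\sigma r(u-\Omega R)\ ,\qquad R'=b+\frac{ru}{\sigma V}\ ,\qquad(r^{n-1}u)'=r^{n-2}\left(M^2\sigma R+r\Omega b\right)\ .
\end{equation}
Differentiating \eqref{plane} with the help of \eqref{first}, we get
\[
Q'=r^{n-2}\Big(M^2R+\frac{r\Omega b}\sigma\Big)\ ,\qquad P'=\frac{M^2r^nu}V+\Big[\frac{\lambda r^{n-1}}\sigma+(n-1)e\Big]b\ .
\]
These are \eqref{s3} and \eqref{s2}. Each root therefore gives a two-dimensional space of solutions. A solution obeying \eqref{plane} for both roots has $u=R=0$, since $\sigma_+\neq\sigma_-$. Counting dimensions, \emph{every solution is a unique sum of a $\sigma_+$ solution and a $\sigma_-$ solution}.

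The first two equations in \eqref{first} give
\begin{equation}\label{ub}
u=\frac{\sigma(rVR'+\sigma\Omega R)}{r^2+\sigma^2}\ ,\qquad Vb=\frac{\sigma(\sigma VR'-r\Omega R)}{r^2+\sigma^2}\ ,
\end{equation}
and the third becomes the master equation
\begin{equation}\label{master}
\frac{r^2+\sigma^2}{r^n}\frac d{dr}\left(\frac{r^nV}{r^2+\sigma^2}\frac{dR}{dr}\right)+\left[\frac{\Omega^2}V-M^2-\frac\lambda{r^2}-\frac{2\sigma\Omega}{r^2+\sigma^2}\right]R=0\ .
\end{equation}

\subsection{Modes with $\kappa_0=0$ and transverse modes}

For $\ell=0$ only $u$ and $b$ are present, and they obey \eqref{s1} and \eqref{s2} with $\lambda=0$. Take $\sigma=(n-1)\omega/M^2$ and use the second equation in \eqref{plane} to define $R$. This change of variables is invertible, and the calculation above leads again to \eqref{master}.

For a transverse vector harmonic, $W=e^{-i\omega t}R\,\mathcal Y_idx^i$, the magnetic moment term vanishes. The equation is that of \cite{HSW} with $\omega$ replaced by $\Omega$. It coincides with \eqref{master} for $\sigma=0$ and $\lambda=(\ell+1)(\ell+n-2)$.

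Thus \eqref{master} describes the whole field. For $\omega>0$ we label the three towers by $S=+1$ (the root $\sigma_+$, $\ell\geq0$), $S=0$ (transverse, $\ell\geq1$) and $S=-1$ (the root $\sigma_-$, $\ell\geq1$).

\section{Charged Proca field in a rotating black hole}\label{sec:rot}

With $y=a\cos\theta$ and $\rho^2=r^2+y^2$, consider
\begin{gather}
ds^2=-\frac\Delta{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\rho^2}\left[(r^2+a^2)d\phi-a\,dt\right]^2+\frac{\rho^2}\Delta dr^2+\rho^2d\theta^2\ ,\nonumber\\
A=-\frac{er}{\rho^2}(dt-a\sin^2\theta\,d\phi)\ .\label{KN}
\end{gather}
We leave $\Delta(r)$ arbitrary. This includes Kerr--Newman. It also includes the metric induced on a brane by a singly rotating black hole in $D_{\rm b}$ bulk dimensions, $\Delta=r^2+a^2-\mu r^{5-D_{\rm b}}$, with or without a charge term. The background is the case $N=2$, $\varepsilon=0$ of Section~\ref{sec:gen}, with $x_1=y$, $x_2=ir$, $\psi_0=t-a\phi$ and $\psi_1=\phi/a$.

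\subsection{The radial system}

Let $W\propto e^{-i\omega t+im\phi}$ be any smooth solution in the region $\Delta>0$, with $\omega$ real. No ansatz is assumed. Omitting the exponential, we write its components as
\begin{equation}
(r^2+a^2)W_t+aW_\phi=-iu\ ,\quad W_r=b\ ,\quad W_\theta=v\ ,\quad a\sin\theta\,W_t+\frac{W_\phi}{\sin\theta}=iw\ .
\end{equation}
The pair $\bv=(v,w)$ represents the smooth one-form $(v\,d\theta+iw\sin\theta\,d\phi)e^{im\phi}$ on the unit sphere. Set
\[
K=(r^2+a^2)\omega-am-er\ ,\qquad H=\frac m{\sin\theta}-a\omega\sin\theta\ .
\]
We define a gradient $G$, its adjoint for the measure $\sin\theta\,d\theta$, and a curl $C$:
\[
Gf=(\partial_\theta f,Hf)\ ,\quad G^\dagger\bv=-\frac{\partial_\theta(\sin\theta\,v)}{\sin\theta}+Hw\ ,\quad C=-G^\dagger J\ ,\quad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}\ .
\]
With $\tau\equiv iW_t=(u+a\sin\theta\,w)/\rho^2$, the six components of $W_{ab}$ are proportional to $E$, $B$, $\bQ$ and $\bN$, where
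\begin{equation}\label{fs}
\begin{aligned}
\rho^2E&=u'-Kb-2r\tau\ ,&\qquad\rho^2\bQ&=\Delta(\bv'-Gb)\ ,\\
\rho^2B&=C\bv+2y\tau\ ,&\rho^2\bN&=Gu-K\bv\ .
\end{aligned}
\end{equation}
Finally, let $\varphi=\tau+rE-yB$ and form the three-component columns
\begin{equation}\label{XPU}
\mathbf X=\begin{pmatrix}\varphi/M\\\bv\end{pmatrix},\qquad\mathbf P=\begin{pmatrix}M\Delta b\\r\bN+yJ\bQ\end{pmatrix},\qquad\mathbf U=\begin{pmatrix}Mu\\r\bQ-yJ\bN\end{pmatrix}.
\end{equation}
We show in the Appendix that the field equations imply
\begin{equation}\label{system}
\Delta\mathbf X'=\bL\mathbf P+r\mathbf U\ ,\qquad\Delta\mathbf P'=\Delta(M^2\bL-\omega)\mathbf X-K\mathbf U\ ,\qquad\bL\mathbf U=K\mathbf X+r\mathbf P\ ,
\end{equation}
where
\begin{equation}\label{Lambda}
\bL=\begin{pmatrix}\omega/M^2&G^\dagger/M\\G/M&yJ\end{pmatrix}.
\end{equation}
The angle enters \eqref{system} only through $\bL$, which does not depend on $r$, $\Delta$ or $e$. It remains to diagonalise this operator.

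\subsection{The angular spectrum}

The operator $\bL$ has the structure of Laplace's tidal equations \cite{LH}, with $yJ$ as the Coriolis term. It is not elliptic, so the nature of its spectrum needs an argument. We work in $L^2(\sin\theta\,d\theta)^3$.

\paragraph{Self-adjointness.} Write $\bL=\bL_0+\mathbf B$, where a subscript $0$ means $a=\omega=0$. The operator $\bL_0$ is diagonal in a basis built from the spherical harmonics $Y_\ell$ of order $m$. With $\lambda_\ell=\ell(\ell+1)$, the vectors $(Y_\ell,\pm G_0Y_\ell/\sqrt{\lambda_\ell})$ have eigenvalues $\pm\sqrt{\lambda_\ell}/M$. The kernel is spanned by $\mathbf t_\ell=(0,JG_0Y_\ell/\sqrt{\lambda_\ell})$, together with the constant scalar if $m=0$. The remainder $\mathbf B$ is multiplication by a bounded hermitian matrix. Hence $\bL$ is self-adjoint on the domain of $\bL_0$, which contains all smooth fields.

\paragraph{Discreteness.} Let $\Pi$ project onto the span of the $\mathbf t_\ell$. From $G_0^\dagger(yJG_0Y_\ell)=amY_\ell$ we obtain
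\[
\Pi\mathbf B\,\mathbf t_\ell=\frac{am}{\ell(\ell+1)}\,\mathbf t_\ell\ ,
\]
so $\Pi\mathbf B\Pi$ is compact. Suppose that $\sigma\neq0$ lies in the essential spectrum. By Weyl's criterion, there are unit vectors $\mathbf z_i$ tending weakly to zero with $(\bL-\sigma)\mathbf z_i\to0$. Then $\bL_0\mathbf z_i$ is bounded. Since $\bL_0$ has compact resolvent on the range of $1-\Pi$, it follows that $(1-\Pi)\mathbf z_i\to0$ in norm. Applying $\Pi$ to $(\bL-\sigma)\mathbf z_i$ now gives $\sigma\Pi\mathbf z_i=\Pi\mathbf B\Pi\mathbf z_i+o(1)\to0$, a contradiction. The spectrum is therefore discrete away from zero, and $\bL$ has an orthonormal basis of eigenvectors.

\paragraph{Regularity and the kernel.} An eigenvector $(f,\bg)$ obeys
\begin{equation}\label{ang}
Gf=M(\sigma-yJ)\bg\ ,\qquad MG^\dagger\bg=(M^2\sigma-\omega)f\ .
\end{equation}
Apply $C$ to the first equation and use $CG=-2\omega y$ and $CJ=-G^\dagger$. For $\sigma\neq0$ this expresses $C\bg$ in terms of $f$ and $\bg$, without derivatives. The gradient of $f$ and the divergence and curl of $\bg$ are then as regular as $(f,\bg)$ itself. By elliptic regularity, the eigenvector is smooth on the sphere.

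If $\sigma=0$ and $a\neq0$, then $M\bg=-JGf/y$ away from the equator, and
\[
MG^\dagger\bg=C\Big(\frac{Gf}y\Big)=\Big[-\omega+\frac{a(m-a\omega)}{y^2}\Big]f\ .
\]
Comparison with \eqref{ang} gives $a(m-a\omega)f=0$. So the kernel is trivial when
\begin{equation}\label{generic}
a(m-a\omega)\neq0\ ,
\end{equation}
which we assume from now on. For $a\neq0$ this omits one frequency for each $m$, which does not affect the integrated fluxes. The case $a=0$ was solved in Section~\ref{sec:static}.

\subsection{Completeness of the separated modes}

Expand $\mathbf X$, $\mathbf P$ and $\mathbf U$ in the eigenbasis. By self-adjointness, their coefficients $R$, $p$ and $U$ along an eigenvector $(f,\bg)$ satisfy
\begin{equation}\label{modeq}
\Delta R'=\sigma p+rU\ ,\qquad\Delta p'=\Delta(M^2\sigma-\omega)R-KU\ ,\qquad\sigma U=KR+rp\ .
\end{equation}
The first and third equations give
\begin{equation}\label{Up}
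U=\frac{r\Delta R'+\sigma KR}{q_r}\ ,\qquad p=\frac{\sigma\Delta R'-rKR}{q_r}\ ,\qquad q_r\equiv r^2+\sigma^2\ ,
\end{equation}
and the second becomes
\begin{equation}\label{radial}
q_r\frac d{dr}\left(\frac\Delta{q_r}\frac{dR}{dr}\right)+\left[\frac{K^2}\Delta-M^2q_r+\Big(\omega\sigma+\frac{a(m-a\omega)}\sigma\Big)\frac{\sigma^2-r^2}{q_r}+\frac{2e\sigma r}{q_r}\right]R=0\ .
\end{equation}
For $e=0$ this is the radial equation of \cite{FKKS,Dolan,Cayuso}. The charge shifts $K$ and adds the last term.

All four components of $W$ appear among the entries of \eqref{XPU}. Thus $W$ is a sum of terms
\begin{equation}\label{mode}
u=\frac{Uf}M\ ,\qquad\Delta b=\frac{pf}M\ ,\qquad\bv=R\,\bg\ .
\end{equation}
Conversely, take any solution of \eqref{radial} and set $Z=Rf/(M\sigma)$. Equations \eqref{ang} and \eqref{modeq} show that the field \eqref{mode} obeys
\[
u-\frac r\sigma\Delta b=KZ\ ,\qquad b+\frac{ru}{\sigma\Delta}=Z'\ ,\qquad\bv-\frac y\sigma J\bv=GZ\ ,
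\]
which are the components of \eqref{ansatz}. They also give
\[
(\Delta b)'+\frac{Ku}\Delta=G^\dagger\bv=(M^2\sigma^2-\omega\sigma)Z\ ,
\]
which are the two equations \eqref{sep}. By Section~\ref{sec:sep}, the field solves \eqref{eom} where $y^2\neq\sigma^2$. Being smooth, it does so everywhere.

We have shown that, \emph{under \eqref{generic}, every smooth solution with real frequency $\omega$ and azimuthal number $m$ is a unique sum of the separated solutions \eqref{mode}, with real separation constants}. The sum converges in $L^2$ on each sphere of constant $r$. The angular eigenvalues are those of the neutral field.

\section{The Hawking spectrum}\label{sec:hawk}

The current $\im(\bar W_bW^{ab})$ is conserved by \eqref{eom}. Let $\mathcal F$ be its outward flux through a sphere. For a neutral field of fixed frequency, it is proportional to the energy flux used in \cite{HSW}.

In the static case, a normalised scalar harmonic contributes $\mathcal F=\im(\lambda\bar RQ-\bar uP)$. Inserting a sum of two solutions of the form \eqref{plane}, we find
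\[
\mathcal F=r^{n-1}\sum_{i,j=\pm}\Big(\frac\lambda{\sigma_j}+M^2\sigma_i\Big)\im(\bar R_iu_j)\ .
\]
The cross terms vanish because $M^2\sigma_+\sigma_-=-\lambda$. With \eqref{ub},
\begin{equation}\label{flux1}
\mathcal F=\sum_\pm(\lambda+M^2\sigma_\pm^2)\,\frac{r^nV}{r^2+\sigma_\pm^2}\,\im(\bar R_\pm R_\pm')\ .
\end{equation}
For $\ell=0$ only one term is present, and a transverse mode contributes $r^{n-2}V\im(\bar RR')$.

In the rotating case, the Appendix gives $r\mathcal F=2\pi\im\langle\mathbf X,\mathbf U\rangle$. Labelling the eigenvectors by $\zeta$, Parseval's identity and \eqref{Up} yield
\begin{equation}\label{flux2}
\mathcal F=2\pi\sum_\zeta\frac\Delta{r^2+\sigma_\zeta^2}\,\im(\bar R_\zeta R_\zeta')\ .
\end{equation}
In both cases \emph{the flux is diagonal at every radius, with positive weights}.

Now let the black hole be asymptotically flat, with a non-degenerate horizon at $r_H$. For the static and rotating cases respectively, define
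\begin{align}
dx&=\frac{dr}V\ ,&\Psi&=\Big(\frac{r^n}{r^2+\sigma^2}\Big)^{1/2}R\ ,&\varpi&=\Omega(r_H)\ ,\label{schr}\\
dx&=\frac{r^2+a^2}\Delta dr\ ,&\Psi&=\Big(\frac{r^2+a^2}{r^2+\sigma^2}\Big)^{1/2}R\ ,&\varpi&=\frac{K(r_H)}{r_H^2+a^2}\ .
\end{align}
Each $\Psi$ obeys a Schr\"odinger equation with a real potential, regular for $r>r_H$. The flux of the mode is a positive constant times $\im(\bar\Psi\partial_x\Psi)$. The ingoing solution has $\Psi\sim e^{-i\varpi x}$ at the horizon. By \eqref{ub} and \eqref{Up}, it has $Vb=-iu$ or $\Delta b=-iu$ there, as regularity of $W$ on the future horizon requires.

For $\omega>M$ let $k=\sqrt{\omega^2-M^2}$, and let $a_-$ and $a_+$ be the incident and reflected amplitudes of this solution at infinity. Conservation of the flux gives
\begin{equation}\label{T}
\mathbb T_\zeta=1-\frac{|a_+|^2}{|a_-|^2}=\frac\varpi{k|a_-|^2}\ .
\end{equation}
A wave incident in one channel is reflected into the same channel, and different channels are orthogonal for the flux. The reflection matrix $\mathbf R$ is therefore diagonal. In particular, \emph{the eigenvalues of the transmission matrix $\mathbf 1-\mathbf R^\dagger\mathbf R$ of \cite{HSW} are the transmission factors of \eqref{master} for $\sigma=\sigma_\pm$}. Equation \eqref{T} also shows that every polarisation is superradiant exactly when $\varpi<0$.

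For each sign of the charge, the usual emission formula \cite{Hawking} now applies channel by channel:
\begin{equation}
\frac{d\{N,E\}}{dt\,d\omega}=\frac1{2\pi}\sum_\zeta\frac{\{1,\omega\}\,d_\zeta\,\mathbb T_\zeta}{\exp(\varpi/T_H)-1}\ .
\end{equation}
In the static case $\zeta=(\ell,S)$, and $d_\zeta$ counts the harmonics. In the rotating case $\zeta$ runs over $m$ and the eigenvectors of \eqref{Lambda}, with $d_\zeta=1$.

\section{Results at threshold}\label{sec:res}

We return to the setting of \cite{HSW}, namely $e=0$ and $V=1-r^{1-n}$, with $r_H=1$. We take $n\geq3$ and let $k\to0$ at fixed $M$, $\ell$ and $S$.

\subsection{The threshold law}

At $\omega=M$, equation \eqref{roots} gives $M\sigma_+=\ell+n-1$ and $M\sigma_-=-\ell$. Fix $x$ by requiring $x-r\to0$ at infinity. In the variables \eqref{schr}, the coefficient of $x^{-2}$ in the potential is $\lambda+2\sigma\omega+(n-2)(n-4)/4-\delta_{n3}M^2$. For large $x$ and small $k$, \eqref{master} thus takes the form
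\begin{equation}\label{far}
\partial_x^2\Psi+\Big[k^2-\frac{\nu^2-1/4}{x^2}-\epsilon(x,k)\Big]\Psi=0\ ,\qquad\epsilon=O(x^{-3}+k^2x^{-2})\ ,
\end{equation}
where, for all three towers,
\begin{equation}
\nu^2=j^2-\delta_{n3}M^2\ ,\qquad j=\ell+S+\frac{n-1}2\ .
\end{equation}
Let $f\sim e^{ikx}$ be the outgoing solution and $\Psi$ the ingoing one. In terms of their Wronskian $[f,\Psi]$, \eqref{T} reads $\mathbb T=4k\omega/|[f,\Psi]|^2$. We compare $f$ with the solution for $\epsilon=0$ by writing
\[
f=gf_0\ ,\qquad f_0=e^{i\pi(2\nu+1)/4}\sqrt{\pi kx/2}\;H^{(1)}_\nu(kx)\ .
\]
The function $f_0$ has no zeros, since it carries flux. Up to a constant phase, its leading form for $kx\to0$ is
\begin{equation}\label{small}
\hat f_0=\sqrt{\frac{kx}{2\pi}}\times\begin{cases}\Gamma(\nu)\,(kx/2)^{-\nu}\ ,&\nu>0\ ,\\[1mm]2\log(1/kx)\ ,&\nu=0\ ,\\[1mm]\dfrac\pi{\sin\pi\nu}\left[\dfrac{e^{i\pi\nu/2}(kx/2)^{-\nu}}{\Gamma(1-\nu)}-\dfrac{e^{-i\pi\nu/2}(kx/2)^\nu}{\Gamma(1+\nu)}\right],&\nu=i\gamma\ ,\ \gamma>0\ .\end{cases}
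\end{equation}
The two terms in the last line have different moduli. In every case, therefore, $|f_0(x')/f_0(x)|^2=O(x'/x)$ uniformly for $x\leq x'\leq x_1\equiv1/k$.

On $x\geq x_1$, in the variable $kx$, the perturbation in \eqref{far} has $L^1$ norm $O(k)$. So $g(x_1)=1+O(k)$ and $\partial_xg(x_1)=O(k^2)$. Integrating $\partial_x(f_0^2\partial_xg)=\epsilon f_0^2g$ inwards gives
\[
|x\partial_xg|\leq{\rm const}\times\Big(k+\frac1x\sup_{[x,x_1]}|g|\Big)\ .
\]
We integrate once more and use $k\log(x_1/x)\leq1/x$. For a sufficiently large $x_0$, independent of $k$, this yields
\begin{equation}\label{est}
g=1+O(1/x)\ ,\qquad x\partial_xg=O(1/x)\qquad\text{uniformly for }x_0\leq x\leq1/k\ .
\end{equation}

At fixed $x$, the ingoing solution and its derivative depend continuously on $\omega$. The limit $\Psi_0$ at $\omega=M$ behaves at large $x$ as
\begin{equation}\label{Psi0}
\mathcal A\,x^{1/2+\nu}\ ,\qquad\mathcal A_0\,x^{1/2}\log x\ ,\qquad x^{1/2}\left(\mathcal A_+x^{i\gamma}+\mathcal A_-x^{-i\gamma}\right)
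\end{equation}
in the three cases of \eqref{small}. Neither $\mathcal A$ nor $\mathcal A_0$ can vanish. Otherwise $\Psi_0$ would be a multiple of the real subdominant solution and would carry no flux, whereas $\im(\bar\Psi_0\partial_x\Psi_0)=-M$.

We evaluate $[f,\Psi]$ at fixed $x$, let $k\to0$, and then let $x\to\infty$. By \eqref{est}, replacing $f$ by $f_0$ causes an error of relative order at most $(\log x)/x$, which disappears in this limit. The leading term thus follows from \eqref{small} and \eqref{Psi0}:
\begin{equation}\label{wr}
|[f,\Psi]|^2\simeq\frac{2k}\pi\times\begin{cases}\Gamma(1+\nu)^2\,|\mathcal A|^2\,(2/k)^{2\nu}\ ,\\[1mm]|\mathcal A_0|^2\log^2k\ ,\\[1mm]\dfrac{\pi^2\gamma^2}{\sinh^2\pi\gamma}\left|\dfrac{e^{-\pi\gamma/2}(2/k)^{i\gamma}\mathcal A_+}{\Gamma(1-i\gamma)}+\dfrac{e^{\pi\gamma/2}(k/2)^{i\gamma}\mathcal A_-}{\Gamma(1+i\gamma)}\right|^2.\end{cases}
\end{equation}
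Here $\simeq$ means that the ratio of the two sides tends to one. For $n\geq4$ we have $\nu=j>0$, so
\begin{equation}
\mathbb T\simeq\frac{2\pi M}{\Gamma(1+j)^2|\mathcal A|^2}\Big(\frac k2\Big)^{2(\ell+S)+D-3}\qquad(D\geq6)\ .
\end{equation}
This proves, for every mass, the vanishing observed in \cite{HSW}, and it gives the exponent.

\subsection{Closed form in five dimensions}

For $n=3$ the amplitudes in \eqref{Psi0} can be computed. Let $\delta=rV\,d/dr$ and $\eta=r^2u$. At $\omega=M$ the towers $S=\pm1$ have $M\sigma=Sj$, with $j=\ell+S+1$, and \eqref{first} becomes
\begin{equation}\label{etaR}
(\delta-Sj)\eta=-SjMR\ ,\qquad(\delta+Sj)R=S\Big(\frac Mj+\frac j{Mr^2}\Big)\eta\ .
\end{equation}
Eliminating $R$, we obtain
\begin{equation}\label{hyp}
\delta^2\eta+(M^2-j^2V)\eta=0\ .
\end{equation}
For $S=0$, the master equation is already \eqref{hyp}, with $\eta=R$. The ingoing solution is
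\[
\eta=(r^2-1)^{-iM/2}\,{}_2F_1\Big(\frac{-\nu-iM}2,\frac{\nu-iM}2;1-iM;1-r^2\Big)\ ,\qquad\nu=\sqrt{j^2-M^2}\ .
\]
For $S=\pm1$ we recover $R$ from the first equation in \eqref{etaR}. At the horizon $\delta$ acts as $-iM$, which gives $|\Psi|=1/j$ there. On a term $r^{\pm\nu}$ at infinity it acts as $\pm\nu$. We normalise $\Psi$ and use the large argument expansion of ${}_2F_1$, together with $M^2=(j-\nu)(j+\nu)$. Up to a constant phase, the coefficient of $x^{1/2+\nu}$ in $\Psi_0$ is then
\begin{equation}\label{Anu}
\mathcal A(\nu)=\Big(\frac{j-\nu}M\Big)^S\frac{\Gamma(1-iM)\,\Gamma(\nu)}{\Gamma\big(\frac{\nu-iM}2\big)\,\Gamma\big(1+\frac{\nu-iM}2\big)}\ ,\qquad S=0,\pm1\ .
\end{equation}
The other amplitudes are $\mathcal A_0=\lim_{\nu\to0}2\nu\mathcal A(\nu)$ and $\mathcal A_\pm=\mathcal A(\pm i\gamma)$. From $|\Gamma(1+it)|^2=\pi t/\sinh\pi t$,
\[
|\mathcal A_0|^2=\frac{2M}\pi\tanh\frac{\pi M}2\ ,\qquad|\mathcal A_\pm|^2=\frac{M\,s_\mp^2}{\gamma\sinh\pi M\sinh\pi\gamma}\ ,\qquad s_\pm\equiv\sinh\frac{\pi(M\pm\gamma)}2\ .
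\]
We insert these in \eqref{wr}. The last case simplifies by means of
\[
e^{\pi\gamma/2}s_+-e^{-\pi\gamma/2}s_-=e^{\pi M/2}\sinh\pi\gamma\ ,\qquad2s_+s_-=\cosh\pi M-\cosh\pi\gamma\ .
\]
The outcome is that \emph{each partial wave in $D=5$ has a critical mass $M=j=\ell+S+1$}, and as $k\to0$
\begin{equation}\label{five}
\mathbb T\simeq\begin{cases}\dfrac{j^2\sinh\pi M}2\left(\dfrac{j+\nu}{j-\nu}\right)^{S}\dfrac{\big|\Gamma\big(\frac{\nu+iM}2\big)\big|^4}{\Gamma(\nu)^2\,\Gamma(1+\nu)^2}\left(\dfrac k2\right)^{2\nu},&M<j\ ,\\[4mm]\dfrac{\pi^2\coth(\pi M/2)}{\log^2k}\ ,&M=j\ ,\\[4mm]\dfrac{1-e^{-2\pi M}}{1+\mathcal C\cos^2\left[\gamma\log(2/k)+\Theta\right]}\ ,&M>j\ .\end{cases}
\end{equation}
In the last line $\gamma=\sqrt{M^2-j^2}$ and
\begin{equation}
\mathcal C=\frac{2e^{-\pi M}(\cosh\pi M-\cosh\pi\gamma)}{\sinh^2\pi\gamma}\ ,\qquad\Theta=\frac12\arg\frac{\Gamma(1+i\gamma)\mathcal A(i\gamma)}{\Gamma(1-i\gamma)\mathcal A(-i\gamma)}\ .
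\end{equation}

Since $\gamma<M$, we have $\mathcal C>0$. Hence \emph{no transmission factor in $D=5$ has a non-zero limit at threshold}. Above the critical mass it oscillates indefinitely in $\log k$, as is characteristic of a strongly attractive inverse square potential \cite{Case}. Its upper limit is $1-e^{-M/T_H}$, where $T_H=1/2\pi$, for every such $\ell$ and $S$.

Equation \eqref{five} also suggests why the numerics of \cite{HSW} indicated a constant. The value $M=1$ used there is exactly critical for the mode $\ell=1$, $S=-1$, which then decays only as $1/\log^2k$. For large masses $\mathcal C$ is exponentially small, so a constant is a very good approximation.

\section{Conclusion}\label{sec:con}

The hidden symmetry which separates the neutral Proca equation survives the coupling to a Coulomb field when the magnetic moment takes its Standard Model value. For static black holes in any dimension, and for rotating ones in four dimensions or on a brane, we have found a complete set of decoupled channels. The emission of $W$ bosons thereby reduces to \eqref{master} or \eqref{radial}, with the same angular eigenvalues as for the neutral field. For the five-dimensional Schwarzschild black hole, the decoupling leads to the exact threshold law \eqref{five}.

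Some questions remain open. For fields in the bulk of a rotating black hole with $D\geq5$, where \eqref{pot} is a test field, we have proved separability but not completeness. The completeness proof of Section~\ref{sec:rot} uses real frequencies, so it does not cover quasinormal modes, although the separated equations hold for them. We have also not integrated \eqref{radial} numerically, which would be the next step towards $W$ spectra for black hole event generators.

\appendix
\section{Component equations and identities}

Here we derive \eqref{system} and the flux formula used in \eqref{flux2}. Let $s=a\sin\theta$, $\mathbf e_1=(1,0)$ and $\mathbf e_2=(0,1)$, and let $Q_2$ and $N_2$ be the second components of $\bQ$ and $\bN$. In this Appendix $\Omega=\omega-er/\rho^2$, regarded as a function of $r$ and $y$, with partial derivatives $\Omega_r$ and $\Omega_y$. It satisfies
\begin{equation}\label{Om}
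\rho^2\Omega=K+sH\ ,\qquad\Omega+r\Omega_r+y\Omega_y=\omega\ .
\end{equation}
We shall use the rules
\[
CG=-2\omega y\ ,\quad C(f\bv)=fC\bv+w\,\partial_\theta f\ ,\quad G^\dagger(yJ\bv)=-yC\bv+sw\ ,\quad G(yf)=yGf-sf\mathbf e_1\ .
\]

\paragraph{Field equations.} On the background \eqref{KN}, the Lagrangian \eqref{lag} is
\begin{align*}
\rho^2\mathcal L={}&\rho^2\Big(|E|^2-|B|^2+\frac{|\bN|^2-|\bQ|^2}\Delta\Big)+M^2\Big(\frac{|u|^2}\Delta-\Delta|b|^2-|\bv|^2\Big)\\&+2\,{\rm Re}\left(\Omega_r\bar ub+\Omega_y\bar vw\right)\ .
\end{align*}
Varying $b$, $u$ and $\bv$ with the measure $\sin\theta\,d\theta\,dr$ gives
\begin{align}
G^\dagger\bQ&=KE+M^2\Delta b-\Omega_ru\ ,\label{E1}\\
E'&=-\frac2{\rho^2}(rE+yB)+\frac{G^\dagger\bN+M^2u}\Delta+\Omega_rb\ ,\label{E2}\\
\bQ'-\frac K\Delta\bN&=-JGB+\frac{2s}{\rho^2}(rE+yB)\mathbf e_2+M^2\bv-\Omega_yJ\bv\ .\label{E3}
\end{align}

\paragraph{Bianchi identities.} The definitions \eqref{fs}, together with $\rho^2\tau=u+sw$ and \eqref{Om}, imply
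\begin{equation}\label{I}
K\tau=\Omega u-sN_2\ ,\qquad\tau'=E+\Omega b+\frac{sQ_2}\Delta\ ,\qquad G\tau=\Omega\bv+\bN+sB\mathbf e_1\ .
\end{equation}
Apply $C$ to the definitions of $\bN$ and $\bQ$, and $\partial_r$ to that of $\bN$. Using the three relations \eqref{I} in turn, we find
\begin{align}
C\bN&=-KB-\Omega_yu\ ,\label{B1}\\
B'&=-\frac2{\rho^2}(rB-yE)+\frac{C\bQ}\Delta-\Omega_yb\ ,\label{B2}\\
\bN'+\frac K\Delta\bQ&=GE+\frac{2s}{\rho^2}(rB-yE)\mathbf e_1-\Omega_r\bv\ .\label{B3}
\end{align}

\paragraph{The radial system.} The vector parts of the first and third equations in \eqref{system} are the definitions of $\bQ$ and $\bN$. The scalar part of the second is the Lorenz condition, $(\Delta b)'+Ku/\Delta=G^\dagger\bv$. Three components remain, and each uses the second relation in \eqref{Om}.

The scalar part of the first equation follows from \eqref{E2}, \eqref{B2} and \eqref{I}:
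\begin{align*}
\varphi'&=\tau'+E+rE'-yB'\\
&=(\Omega+r\Omega_r+y\Omega_y)b+\frac{rG^\dagger\bN-yC\bQ+sQ_2+M^2ru}\Delta\\
&=\omega b+\frac{G^\dagger(r\bN+yJ\bQ)+M^2ru}\Delta\ .
\end{align*}
The scalar part of the third follows from \eqref{E1}, \eqref{B1} and \eqref{I}:
\[
\omega u+G^\dagger(r\bQ-yJ\bN)=\Omega u-sN_2+K(rE-yB)+M^2r\Delta b=K\varphi+M^2r\Delta b\ .
\]
The vector part of the second follows from \eqref{E3}, \eqref{B3} and \eqref{I}:
\begin{align*}
(r\bN+yJ\bQ)'+\frac K\Delta(r\bQ-yJ\bN)&=\bN+rGE-yGB+2sB\mathbf e_1+(M^2yJ+\Omega-\omega)\bv\\
&=G\varphi+(M^2yJ-\omega)\bv\ .
\end{align*}

\paragraph{The flux.} The radial component of the current gives
\[
\mathcal F=2\pi\im\int(\bar\bv\cdot\bQ-\bar uE)\sin\theta\,d\theta\ .
\]
Therefore
\[
\im\langle\mathbf X,\mathbf U\rangle-\frac{r\mathcal F}{2\pi}=\im\int\left(\bar\tau u-y\bar Bu-y\,\bar\bv\cdot J\bN\right)\sin\theta\,d\theta\ .
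\]
Insert the definitions of $B$ and $\bN$, and integrate the term containing $Gu$ by parts. The terms in $C\bar\bv$ cancel, and the bracket becomes
\[
\frac{r^2-y^2}{\rho^4}|u|^2+\frac{Ky}{\rho^2}\,\bar\bv\cdot J\bv\ .
\]
This is real, so $r\mathcal F=2\pi\im\langle\mathbf X,\mathbf U\rangle$.

\end{document}
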